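# A Realistic SUSY SU(5) Model with a Sliding Singlet Fixed by Instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a SUSY SU(5) model whose Higgs doublets are massless without any tuning, although the only SU(5) Higgs representations are $24$, $5$ and $\bar5$ and every allowed operator is included. The pentaplets form a doublet of a spontaneously broken hidden SU(2). Its instantons generate a superpotential proportional to the determinant of the Higgs mass matrix. This determinant has a double zero where the weak doublets are massless, so a sliding singlet is fixed there and becomes heavy. We show that the result holds to all orders in non renormalizable operators and in instantons, and we derive the condition for it to survive SUSY breaking. The one-loop SU(5) coefficient is $-2$, against $+52$ in the missing doublet model of Altarelli, Feruglio and Masina. We also estimate the consequences for coupling unification, fermion masses and proton decay.

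## Introduction

Coupling unification and the scale of neutrino masses both suggest SUSY Grand Unification. Minimal SU(5), however, has three well known problems:

- the doublet-triplet splitting is tuned to some thirteen digits;
- proton decay is too fast unless the superpartners are very heavy;
- the fermion mass hierarchies are unexplained, and some mass relations are wrong.

Masina's review [1] presents a model, built with Altarelli and Feruglio, which addresses all three by the missing doublet mechanism and a U(1) flavour symmetry. Its price is a Higgs sector with $50+\overline{50}+75$, which gives the gauge coupling a Landau pole near $10^{17}$ GeV. Its neutrino sector also selects solar solutions that have since been excluded.

Here we remove the large representations altogether, while keeping the absence of tuning and the use of a generic superpotential. Section 1 reviews the known solutions and shows why pentaplets alone cannot work at tree level. Section 2 defines the model, and section 3 contains the main result. The remaining sections deal with phenomenology, at the level of orders of magnitude.

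## 1. The Doublet-Triplet Splitting Problem

### 1.1 Known Solutions

The missing doublet mechanism [2] can be protected against non renormalizable operators by a U(1) [1, 3]. It can also be kept perturbative up to the Planck scale, by using two heavy pairs of $50+\overline{50}$ [4].

The clockwork solution [5] uses only pentaplets and an adjoint. Its examples need 10 to 15 pairs of pentaplets, an assumed pattern of spurions, and a cancellation at the level of 10 to 25%.

Small representations also suffice if SU(5) is broken by a strongly coupled sector [6, 7]. The GUT thresholds then depend on an unknown Kähler potential.

The most economical proposal is the sliding singlet [8]. In SU(5) it fails, because the singlet is light and SUSY breaking displaces it [9], unless SUSY is broken at a very low scale [10]. It works in SU(6) and $E_6$, where a large vev in the same multiplet as the doublets makes the singlet heavy [11]. An SU(5) pentaplet has no component that can take such a vev.

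We make the singlet heavy by an instanton instead. To our knowledge this mechanism is new, but several ingredients are borrowed:

- The holomorphic protection of flat directions is that of refs. [3, 11].
- The hidden field content is that of Kitano and Kribs [7], with Sp(4) replaced by SU(2). So are the form of the Yukawa couplings and the operator that removes a second pair of doublets. In their model the pentaplets condense and break SU(5), whereas here they have no vev.
- The resulting $2\times2$ mass matrix is of the type used in refs. [5, 12].

### 1.2 Why Pentaplets Are Not Enough at Tree Level

Suppose that all doublets and triplets lie in $5$'s and $\bar5$'s. Suppose also that the superpotential contains every operator invariant under $SU(5)\times G$, where $G$ is any symmetry commuting with SU(5), and that the vevs preserve the Standard Model subgroup of SU(5).

Each mass term has the form $\bar H_i\,O^{ij}H_j$, with $O^{ij}$ a $5\times5$ matrix built from other fields. Its trace and traceless parts are separately invariant, so they have independent coefficients. In the vacuum they are proportional to $1$ and to ${\rm diag}(2,2,2,-3,-3)$. Hence

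$$\hat m_T=A+2B,\qquad \hat m_D=A-3B, \tag{1}$$

where the matrices $A$ and $B$ range independently over two linear spaces. The map $B\to-2B/3$ turns $\hat m_D$ into $\hat m_T$. The two matrices therefore have the same generic rank, and there is no splitting.

The argument uses the fact that the vevs do not depend on the coefficients of $\bar HOH$. This is true at tree level, because the pentaplets have no vev. It can fail non perturbatively, since instantons feel the masses of their fermion zero modes.

## 2. The Model

### 2.1 Fields and Symmetries

The gauge group is $SU(5)\times SU(2)_H\times U(1)_Q\times U(1)_{Q'}$, with the fields of Table 1. The parameter $t$ matters only for neutrino masses.

| field | SU(5) | $SU(2)_H$ | $Q$ | $Q'$ |
|---|---|---|---|---|
| $\Sigma$ | 24 | 1 | 0 | 0 |
| $H$ | 5 | 2 | $-2t-\frac12$ | 0 |
| $\bar H$ | $\bar5$ | 2 | $2t+\frac32$ | 0 |
| $q_1$ | 1 | 2 | $-\frac12$ | 0 |
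| $q_2$ | 1 | 2 | $\frac12$ | $-2$ |
| $X_1,X_2$ | 1 | 1 | $-1$ | 0 |
| $\Psi_{10}$ | 10 | 1 | $(3,2,0)+t$ | 1 |
| $\Psi_{\bar5}$ | $\bar5$ | 1 | $(1,0,0)-3t$ | 1 |
| $\Psi_1$ (three copies) | 1 | 1 | $5t$ | 1 |

*Table 1: Field content.*

There are twelve $SU(2)_H$ doublets, so there is no global anomaly. The one-loop coefficients are

$$b_5=-15+6+5+2=-2,\qquad b_H=-6+6=0 .$$

Thus SU(5) is asymptotically free. As is usual for anomalous U(1)'s [3, 11], we assume Green-Schwarz cancellation of the abelian anomalies and treat the Fayet-Iliopoulos terms as constants. No other symmetry is imposed. In particular, $Q'$ forces the number of matter fields in any operator to be even, so R-parity is automatic.

The superpotential $w=w_1+w_2+w_3$ contains all invariant operators, suppressed by a cut-off $\Lambda$. Here $w_1$ is an arbitrary function of $\Sigma$, and $w_3$ collects the terms with matter fields. The rest is

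$$w_2=\sum_{i=1,2}X_i\,\bar H\Big(a_i+h_i\frac{\Sigma}{\Lambda}+\dots\Big)H+\frac1\Lambda\,(q_1\bar H)\Big(c+c'\frac\Sigma\Lambda+\dots\Big)(q_1H)+\dots \tag{2}$$

The $SU(2)_H$ indices are contracted with $\epsilon_{\alpha\beta}$, and the last dots denote terms with at least four pentaplets. Section 3.2 verifies that this list is complete.

### 2.2 Symmetry Breaking

We choose the usual stationary point of $w_1$,

$$\langle\Sigma\rangle=v\,{\rm diag}(2,2,2,-3,-3).$$

For generic $w_1$, the uneaten components $\sigma$ of $\Sigma-\langle\Sigma\rangle$ are massive. We call $M_3$ and $M_8$ the masses of the weak triplet and of the colour octet.

With Fayet-Iliopoulos terms $\xi,\xi'>0$, the D-terms give

$$q_1=(q,0),\quad q_2=(0,q),\quad 2q^2=\xi',\quad X^2\equiv|X_1|^2+|X_2|^2=\xi .$$

We take $X\simeq q=\lambda\Lambda$ with $\lambda=0.25$, and write $\Delta=(q_1q_2)$.

The group $SU(2)_H\times U(1)^2$ is completely broken, and five of the six components of $q_a$ and $X_i$ are eaten. The remaining one, $X_1/X_2$, has no tree level potential, since no holomorphic invariant can be made from $X_i$ and $q_a$. This is our sliding singlet.

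## 3. Doublet-Triplet Splitting

### 3.1 Limit of Unbroken SUSY

Let $D,\bar D$ and $T,\bar T$ be the weak doublets and colour triplets in $H,\bar H$. The first term of eq. (2) gives them the masses

$$\delta_D=\sum_i\Big(a_i-3h_i\frac v\Lambda+\dots\Big)X_i,\qquad \delta_T=\sum_i\Big(a_i+2h_i\frac v\Lambda+\dots\Big)X_i . \tag{3}$$

For generic couplings these two linear forms are independent, so we can use them as coordinates in place of $X_1,X_2$. The second term gives masses $\chi_{D,T}\simeq c\,q^2/\Lambda$.

Define $H_a=(q_aH)/q$, and similarly $\bar H_a$. The identity $(q_1H)(q_2\bar H)-(q_2H)(q_1\bar H)=\Delta\,(H\bar H)$ gives, for doublets and triplets separately,

$$w_2=\chi\,H_1\bar H_1+\delta\,(H_1\bar H_2-H_2\bar H_1),\qquad \hat m=\begin{pmatrix}\chi&-\delta\\ \delta&0\end{pmatrix}. \tag{4}$$

From the point of view of $SU(2)_H$, there are five flavours with masses $\delta_D,\delta_D,\delta_T,\delta_T,\delta_T$, and one flavour whose vev breaks the group. Instantons therefore generate the Affleck-Dine-Seiberg superpotential [13] (see the Appendix):

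$$w_{inst}=\eta\,\frac{\delta_D^2\,\delta_T^3}{\Delta}. \tag{5}$$

Here $\eta$ is the holomorphic instanton factor. In terms of the canonical coupling, $|\eta|\simeq g_H^{-4}e^{-8\pi^2/g_H^2}$, up to a scheme dependent factor of order one.

The F-terms of eq. (5) vanish only at $\delta_D=0$ or at $\delta_T=0$. We choose the first of these two vacua, just as we chose one of the discrete vacua of $w_1$. **The zero in $\delta_D$ is double because a weak doublet has two components, and this makes it a stationary point for any value of the couplings.**

In this vacuum eq. (3) gives

$$\delta_T\simeq 5h\,\frac{vX}{\Lambda},\qquad h\equiv\sum_ih_iX_i/X .$$

By eq. (4), both pairs of triplets are heavy, since $\det\hat m_T=\delta_T^2$. The doublets $D_1,\bar D_1$ have mass $\chi_D$, while $D_2,\bar D_2$ are massless.

Let $s$ be the canonically normalized sliding singlet, so that $\delta_D=y\,s$ with $y=O(1)$. Its mass is

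$$m_s=2\eta\,y^2\,\delta_T^3/q^2 . \tag{6}$$

The singlet in $\sigma$ also enters $\delta_D$. It has its own mass from $w_1$, so the mass matrix of the two singlets is non degenerate. No flat direction is left.

### 3.2 Stability to All Orders

We now show that, **for generic couplings, the model has a supersymmetric vacuum whose massless chiral multiplets are exactly those of the MSSM, to all orders in $1/\Lambda$ and in $\eta$.**

We use the standard holomorphy results [14]. When a gauge group is completely Higgsed, the Wilsonian superpotential is a series in non negative powers of the tree level couplings and of the instanton factor. It respects every symmetry under which these parameters are treated as spurions. It depends neither on the Kähler potential nor, perturbatively, on the other gauge couplings.

We can therefore switch off the SU(5) gauge coupling and remove the Goldstone components of $\Sigma$ by a complexified SU(5) transformation. This neglects only SU(5) instantons, which are of order $10^{-60}$. We also drop the constant $w_1(\langle\Sigma\rangle)$.

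Assign to the fields the weights $r$ of Table 2. They do not define a symmetry of the theory.

| field | $\delta_T$ | $\delta_D$ | $\sigma$ | $D,\bar D$ | $T,\bar T$ | $q_1$ | $q_2$ | $\Psi$ |
|---|---|---|---|---|---|---|---|---|
| $r$ | 0 | 1 | 1 | $\frac12$ | 1 | $\frac12$ | $-\frac12$ | 1 |

*Table 2: Weights.*

**Step 1: every monomial of the tree level superpotential has $r\ge2$.**

Consider an invariant with $n_H$ fields $H$ or $\bar H$, $n_\Psi$ matter fields, $n_a$ fields $q_a$ and $n_X$ fields $X_i$. Conservation of $Q'$ requires $n_\Psi=2n_2$, so

$$r\ \ge\ n_\Psi+\tfrac12(n_H+n_1-n_2)=\tfrac32n_2+\tfrac12(n_H+n_1). \tag{7}$$

If $n_2\ge2$, then $r\ge3$. If $n_2=1$, invariance under $SU(2)_H$ makes $n_H+n_1$ odd, so $r\ge2$.

If $n_2=0$, there are no matter fields. The centre of SU(5) then excludes $n_H=1$ and $n_H=3$, and three cases remain.

- For $n_H\ge4$, eq. (7) gives $r\ge2$.
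- For $n_H=0$, conservation of $Q$ gives $n_1=n_X=0$. The term belongs to $w_1$, which starts at order $\sigma^2$.
- For $n_H=2$, the term contains $\bar HH$, and conservation of $Q$ gives $n_X+n_1/2=1$. These are the two structures of eq. (2). The one with $n_1=2$ has $r\ge2$ by eq. (7). The one with $n_X=1$ equals $\delta_D\bar DD+\delta_T\bar TT$ at $\sigma=0$, which has $r=2$. Its terms containing $\sigma$ have $r\ge1+\frac12+\frac12$.

The Green-Schwarz mechanism could also allow local operators multiplied by $\eta^k$ with $k\ge1$, where $\eta$ carries $Q'=-2$. They have $n_\Psi=2n_2+2k$, so they too have $r\ge2$.

**Step 2: the same holds for the exact superpotential.**

Regard $r$ as a spurious R-charge. By Step 1, every superpotential coupling has charge $2-r\le0$. Field dependent terms in the gauge kinetic function also have couplings of non positive charge.

The $SU(2)_H$ anomaly of this R-symmetry receives contributions from the gauginos, the four doublets $D,\bar D$, the six doublets $T,\bar T$, and $q_1,q_2$. In this order, they are

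$$4+4\left(-\tfrac12\right)+6\cdot0-\tfrac12-\tfrac32=0 .$$

Thus $\eta$ is neutral. Each term of the exact superpotential has total charge 2, and its coefficient has charge $\le0$. Its fields therefore have total weight $r\ge2$.

**Step 3: the vacuum and its spectrum.**

The $SU(2)_H$ invariant fields have the weights

$$
\begin{aligned}
r=0:&\quad \Delta,\ \delta_T,\ D_2,\ \bar D_2, &\qquad r=\tfrac12:&\quad T_2,\ \bar T_2,\\
r=1:&\quad \delta_D,\ \sigma,\ D_1,\ \bar D_1,\ \Psi, & r=\tfrac32:&\quad T_1,\ \bar T_1 .
\end{aligned}
$$

Only $\Delta$ can appear in denominators. No single field has weight 2, so every term contains at least two fields of positive weight.

All F-terms therefore vanish when the fields of positive weight vanish. This holds for any $\Delta$ and $\delta_T$, which are then fixed by the D-terms.

A mass term pairing $D_2$ or $\bar D_2$ with any field would have $r\le\frac32$, so it is absent. A mass for the MSSM matter fields is forbidden by the Standard Model gauge symmetry together with R-parity.

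The other masses are non zero at leading order, by eqs. (4) and (6) and by the Majorana masses of section 5. They remain non zero for generic couplings and small $\eta$. This completes the proof.

### 3.3 Broken Supersymmetry

Let $\tilde m\sim F/\Lambda$ be the size of the SUSY breaking terms felt by the superheavy fields. It is of the order of the soft masses in gravity mediation, and can be much smaller in gauge mediation.

We allow arbitrary Kähler couplings between $X_i$ and the SUSY breaking sector. These include the tadpoles which destroy the original mechanism [9]. Omitting coefficients of order one,

$${\cal L}=|F_s|^2+\left[(m_ss+\tilde mX)F_s+\tilde m^2Xs+{\rm h.c.}\right].$$

For $\tilde m\ll m_s$ the equations of motion give

$$s\simeq-\frac{\tilde mX}{m_s},\qquad F_s\simeq-\frac{\tilde m^2X}{m_s}.$$

Using eq. (6),

$$|\delta_D|\simeq\frac{\kappa\,\tilde m}{|\eta|},\qquad \kappa\equiv\frac{Xq^2}{2y\,\delta_T^3}.$$

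This displacement is large, but it does not enter $\mu$ linearly. Integrating out $D_1,\bar D_1$ in eq. (4) gives

$$\mu=\frac{\delta_D^2}{\chi_D}\simeq\frac{\kappa^2\tilde m^2}{\eta^2\chi_D},\qquad B\simeq\frac{2F_s}{s}\sim\tilde m . \tag{8}$$

The quadratic dependence is exact: a term $\delta_DD_2\bar D_2$ would have weight 1. Kähler terms of the Giudice-Masiero type [15] add at most $O(\tilde m)$ to $\mu$.

The doublets are therefore lighter than the superpartner scale $m_{SUSY}$ provided that

$$|\eta|\gtrsim\frac{\kappa\,\tilde m}{\sqrt{m_{SUSY}\,\chi_D}} . \tag{9}$$

This is a lower bound on $g_H$, and it requires no cancellation between parameters. When it is saturated, eq. (8) supplies the $\mu$ term.

## 4. Coupling Unification

The Standard Model group lies entirely inside SU(5), so the thresholds are perturbative. The heavy charged states contribute as follows to the one-loop coefficients $(b_1,b_2,b_3)$:

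| state | $(b_1,b_2,b_3)$ | $-b_1+3b_2-2b_3$ | $5b_1-3b_2-2b_3$ |
|---|---|---|---|
| triplet pair | $(\frac25,0,1)$ | $-\frac{12}5$ | 0 |
| doublet pair | $(\frac35,1,0)$ | $\frac{12}5$ | 0 |
| weak triplet in $\Sigma$ | $(0,2,0)$ | 6 | $-6$ |
| octet in $\Sigma$ | $(0,0,3)$ | $-6$ | $-6$ |
| heavy vectors | $(-10,-6,-4)$ | 0 | $-24$ |

*Table 3: GUT thresholds.*

The last two columns show that the unification conditions of minimal SU(5) apply with the replacements

$$m_T^{min}\to m_T\left(\frac{M_8}{M_3}\right)^{5/2},\qquad m_T\equiv\frac{\delta_T^2}{\chi_D},\qquad m_\Sigma\to\sqrt{M_3M_8}\,.$$

The dependence on $M_3/M_8$ is known [16]. This ratio is 1 for a cubic $w_1$, and becomes a free parameter when the quartic terms matter.

For the minimal model, including two-loop running and a representative SUSY spectrum, ref. [1] finds

$$\frac1{\alpha_3}=\frac{15\sin^2\theta-3}{7\alpha}-1.243+\frac1{2\pi}\ln\frac{m_{SUSY}}{m_Z}-\frac3{5\pi}\ln\frac{m_T^{min}}{M^{(0)}_{GUT}} .$$

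We use $\alpha^{-1}=127.93$, $\sin^2\theta=0.2312$ and $\alpha_3=0.1180$, for which $M_{GUT}^{(0)}=2.0\cdot10^{16}$ GeV. Then

$$m_T\simeq1.5\cdot10^{16}\ {\rm GeV}\left(\frac{m_{SUSY}}{100\ {\rm TeV}}\right)^{5/6}\left(\frac{M_3}{M_8}\right)^{5/2}. \tag{10}$$

The companion relation of ref. [1] for the vector boson mass $M_V=5g_5v$ gives

$$M_V^2\sqrt{M_3M_8}\simeq(4.5\cdot10^{15}\ {\rm GeV})^3\left(\frac{100\ {\rm TeV}}{m_{SUSY}}\right)^{2/3}. \tag{11}$$

Both estimates are uncertain by a factor of a few, from the SUSY spectrum and from extrapolating the two-loop term. As in ref. [1], we must also assume a coefficient $\lesssim0.1$ for the operator that inserts $\Sigma/\Lambda$ in the gauge kinetic term.

## 5. Yukawa Couplings

The symmetry $U(1)_Q$ acts as a Froggatt-Nielsen symmetry [17]. The leading terms of $w_3$ are

$$\Psi_{10}\Psi_{10}(q_2H),\qquad \Psi_{10}\Psi_{\bar5}(q_2\bar H),\qquad \Psi_{\bar5}\Psi_1(q_2H),\qquad \Psi_1\Psi_1\Delta ,$$

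each multiplied by the appropriate power of $X_i$. Conservation of $Q'$ thus couples matter to $H_2$ and $\bar H_2$, which contain the light doublets. Up to coefficients of order one,

$$y_u\sim\lambda\begin{pmatrix}\lambda^6&\lambda^5&\lambda^3\\ \lambda^5&\lambda^4&\lambda^2\\ \lambda^3&\lambda^2&1\end{pmatrix},\qquad y_d\sim y_e^T\sim\lambda^3\begin{pmatrix}\lambda^4&\lambda^3&\lambda^3\\ \lambda^3&\lambda^2&\lambda^2\\ \lambda&1&1\end{pmatrix}.$$

A GUT scale top coupling near 0.5 needs a coefficient near 2, and the bottom coupling corresponds to $\tan\beta\approx3$.

One insertion of $\Sigma$ next to $\Psi_{\bar5}$ separates down quarks from charged leptons [18]:

$$y_d=G+2\frac v\Lambda F,\qquad y_e^T=G-3\frac v\Lambda F .$$

For $v/\Lambda=0.05$ this gives the same freedom as the $75$ in ref. [1]. The charged fermion fit given there carries over, up to overall normalizations, once the coefficients in the first column of $y_d$ and $y_e^T$ are multiplied by $\lambda$.

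The right handed neutrinos have masses of order $\lambda^{2+10t}\Lambda$. The see-saw gives

$$m_\nu\sim\frac{v_u^2}{\lambda^{10t}\Lambda}\begin{pmatrix}\lambda^2&\lambda&\lambda\\ \lambda&1&1\\ \lambda&1&1\end{pmatrix}. \tag{12}$$

This is a known texture [19], which accommodates two large angles and $\theta_{13}\sim\lambda$. The ratio $m_2/m_3\simeq0.17$ results from a mild accident in the 23 determinant.

## 6. Proton Decay

From eq. (4),

$$\hat m_T^{-1}=\frac1{\delta_T^2}\begin{pmatrix}0&\delta_T\\-\delta_T&\chi_T\end{pmatrix}.$$

Matter couples mainly to $T_2$ and $\bar T_2$. The dimension five operators therefore have coefficient $y_uy_d\,\chi_T/\delta_T^2\simeq y_uy_d/m_T$.

The couplings to $T_1$ and $\bar T_1$ need one more factor $\Delta/\Lambda^2$ and one less factor $X/\Lambda$. They give a relative correction of order $\lambda\delta_T/\chi_T$.

The direct operator $\Psi_{10}^3\Psi_{\bar5}$ needs two factors of $\Delta$. It also needs two fewer factors of $X$ than the product of the two Yukawa operators, so its coefficient is of order $y_uy_d/\Lambda$. It is subleading for $m_T\ll\Lambda$.

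We can thus use the estimate of ref. [20] for minimal SU(5), obtained for a common sfermion and higgsino mass $M_S$:

$$\tau(p\to K^+\bar\nu)\simeq4\cdot10^{35}\ {\rm yr}\ \sin^42\beta\left(\frac{0.1}{\bar A_R}\right)^2\left(\frac{M_S}{100\ {\rm TeV}}\right)^2\left(\frac{m_T}{10^{16}\ {\rm GeV}}\right)^2 . \tag{13}$$

Here $\bar A_R\approx0.1$ is a renormalization factor. Wino exchange and unknown phases make this uncertain by about an order of magnitude. The Super-Kamiokande limit is $5.9\cdot10^{33}$ yr [21].

### 6.1 Numerical Examples

We take $\lambda=0.25$ and $v/\Lambda=0.05$, as in ref. [1]. We also set $h=c=y=2$, $g_5=0.7$, $\tan\beta=3$ and $M_S=m_{SUSY}$. Then $\delta_T=\chi=m_T=\Lambda/8$ and $\kappa=2$.

Table 4 follows from eqs. (9)–(13). Example I has the cut-off of ref. [1], and example II has the reduced Planck mass.

| | I | II |
|---|---|---|
| $\Lambda$ (GeV) | $1.2\cdot10^{17}$ | $2.4\cdot10^{18}$ |
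| $m_{SUSY}$ (TeV) | 100 | 10 |
| $t$ | 2/5 | 3/5 |
| $m_T$ (GeV) | $1.5\cdot10^{16}$ | $3\cdot10^{17}$ |
| $M_V$ (GeV) | $2\cdot10^{16}$ | $4\cdot10^{17}$ |
| $M_3/M_8$ | 1 | 7 |
| $\sqrt{M_3M_8}$ (GeV) | $2\cdot10^{14}$ | $2\cdot10^{12}$ |
| neutrino mass scale (eV) | 0.06 | 0.05 |
| $\tau(p\to K^+\bar\nu)$ (yr) | $1\cdot10^{35}$ | $5\cdot10^{35}$ |
| minimum $g_H^2/4\pi$ for $\tilde m=1$ GeV | 0.3 | 0.3 |
| minimum $g_H^2/4\pi$ for $\tilde m=m_{SUSY}$ | 0.8 | 0.6 |

*Table 4: Two illustrative choices of parameters.*

In example I, a cubic $w_1$ is enough for unification. Example II needs a small overall factor in $w_1$, which reflects the ratio of the unification scale to the Planck scale. In both cases $M_V$ is large enough to make dimension six decays harmless.

With gauge mediation, $SU(2)_H$ can be weakly coupled. With generic gravity mediation, it must be close to the limit of perturbativity. The argument of section 3.2 does not depend on the Kähler potential, but the estimate of $m_s$ does, so the last row of Table 4 is only indicative.

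## Conclusions

The sliding singlet can work in SU(5) if the Higgs pentaplets are charged under a broken hidden SU(2). The instanton superpotential contains the same couplings as the Higgs mass matrix, and it vanishes quadratically where the doublets are massless. The singlet is fixed at that point to all orders, and its displacement by SUSY breaking enters $\mu$ only quadratically.

Compared with ref. [1] and its perturbative successors [4], the model needs no $50$ or $75$, and SU(5) is asymptotically free. Compared with the clockwork [5], it needs two pairs of pentaplets, no cancellation and no assumed spurion pattern. Compared with dynamical breaking [6, 7], it keeps an elementary adjoint and calculable thresholds.

We have not specified the SUSY breaking sector or the stabilization of the Green-Schwarz moduli, and we have not explained why $\mu$ is close to the soft masses. The flavour and proton decay results are estimates, not a global fit.

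## Appendix: The One-Instanton Superpotential

For SU(2) with one flavour, $w=\Lambda_L^5/\Delta$ [13]. Integrating out five massive flavours from a theory with $b_H=0$ gives $\Lambda_L^5=\eta\,\delta_D^2\delta_T^3$. This is eq. (5).

The result can be checked without assuming that $\delta_D$ is large. Integrate out only the triplets, which leaves three flavours with scale $\Lambda_3^3=\eta\,\delta_T^3$. Let $M=\bar DD$ be the $2\times2$ meson matrix, and set to zero the other composites containing $D$ or $\bar D$. The exact three-flavour superpotential [14] then reduces to

$$w=-\frac{\Delta\det M}{\Lambda_3^3}+\delta_D\,{\rm tr}\,M .$$

Its stationary point is $M=(\delta_D\Lambda_3^3/\Delta)\,\mathbb 1$, where $w=\delta_D^2\Lambda_3^3/\Delta$. This agrees with eq. (5).

It remains to check that the other couplings do not contribute at order $\eta$ when $H$, $\bar H$, $\sigma$ and $\Psi$ vanish.

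1. Give all chiral fields R-charge zero. Each superpotential coupling then has charge 2, and $\eta$ has charge $4-12=-8$. A term linear in $\eta$ therefore contains five such couplings.
2. Couplings involving $\sigma$ or $\Psi$ cannot appear. They all carry negative $\sigma$ number or matter number, and nothing can compensate it.
3. The factor $\eta$ carries pentaplet number 10, and each remaining coupling involves at least two pentaplets. Each of the five therefore involves exactly two, and belongs to eq. (2).
4. The coupling $\chi$ is charged under $q_1\to e^{i\alpha}q_1$, $q_2\to e^{-i\alpha}q_2$, while $\eta$, $\Delta$ and $\delta_{D,T}$ are neutral. So $\chi$ cannot appear.

Only $\delta_D$ and $\delta_T$ remain, and eq. (5) is the complete term of order $\eta$.
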